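\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}[1]{\mathfrak{#1}}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Isoparametric families with non-austere focal set]{Isoparametric families with non-austere focal set\\ in higher rank: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dom\'inguez-V\'azquez and Sanmart\'in-L\'opez proved that every symmetric space of non-compact type and rank $\geq 3$ carries an inhomogeneous isoparametric family of hypersurfaces with non-austere focal set, and uncountably many if the rank is $\geq 4$. We give a short, self-contained proof without case distinctions. Non-austerity comes from the observation that the positive roots farthest from the line spanned by the Weyl vector are multiples of simple roots.
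\end{abstract}

\subjclass[2020]{53C40, 53C35, 53C42}
\keywords{Isoparametric hypersurface, austere submanifold, symmetric space, root system, Riemannian submersion}
\maketitle

\section{Introduction}

Suppose that a Riemannian manifold is partitioned into equidistant hypersurfaces of constant mean curvature, together with at most two submanifolds of higher codimension. Such a partition is called an isoparametric family, and the leaves of higher codimension are its focal submanifolds. The family is homogeneous if its leaves are the orbits of a group of isometries. The purpose of this note is to give a simpler proof of the following theorem of Dom\'inguez-V\'azquez and Sanmart\'in-L\'opez~\cite{DS}.

\begin{theo}\label{th:A}
On every symmetric space of non-compact type and rank $r\geq 3$ there is an inhomogeneous isoparametric family of hypersurfaces whose focal submanifold is not austere. For $r\geq 4$, such families form uncountably many congruence classes.
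\end{theo}

Here a submanifold is austere~\cite{HL} if the eigenvalues of each of its shape operators, counted with multiplicity, are symmetric about zero. Ge and Tang~\cite{GT} showed that focal submanifolds are always minimal, and that they are austere when the hypersurfaces have constant principal curvatures. The examples of~\cite{DS} were the first to show that austerity can fail.

\medskip
Let us recall these examples. Write the symmetric space as $M=G/K$, with $G$ the identity component of the isometry group and $K$ the stabilizer of a point $o$. Fix a maximal abelian subspace $\g{a}\subset\g{p}$ in the Cartan decomposition $\g{g}=\g{k}\oplus\g{p}$. We identify $\g{a}^*$ with $\g{a}$ through the metric of $T_oM\cong\g{p}$, so that the restricted roots form a subset $\Delta$ of $\g{a}$. The linear isometries of $\g{a}$ that preserve $\Delta$ form a finite group $\Aut(\Delta)$. Choose positive roots $\Delta^+$, denote the root spaces by $\g{g}_\lambda$, and set
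\[
\g{n}=\bigoplus_{\lambda\in\Delta^+}\g{g}_\lambda,\qquad \delta=\frac12\sum_{\lambda\in\Delta^+}(\dim\g{g}_\lambda)\,\lambda .
\]
Let $G=KAN$ be the corresponding Iwasawa decomposition. Theorem~\ref{th:A} is a consequence of the next result, which is also due to~\cite{DS}.

\begin{theo}\label{th:B}
Assume that $M$ has rank $r\geq3$. Let $\g{b}\subset\g{a}$ be a subspace of codimension $d\geq 2$ with $\delta\in\g{b}$, and let $S\subset AN$ be the connected subgroup with Lie algebra $\g{s}=\g{b}\oplus\g{n}$.
\begin{enumerate}[\rm(i)]
\item The submanifold $S\cdot o$ is minimal. It is not austere when $\g{b}=\R\delta$. More generally, for each $m\in\{1,\dots,r-2\}$, it is not austere for all $\g{b}$ in an open dense subset of the Grassmannian of $m$-dimensional subspaces of $\g{a}$ containing $\delta$.
\item The orbit $S\cdot o$ and the tubes around it form an isoparametric family. No tube has constant principal curvatures, and the family is inhomogeneous.
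\item If the families given by two such subspaces $\g{b}_1$ and $\g{b}_2$ are congruent, then $\varphi(\g{b}_1)=\g{b}_2$ for some $\varphi\in\Aut(\Delta)$.
\end{enumerate}
\end{theo}

Indeed, $\g{b}=\R\delta$ gives the first assertion of Theorem~\ref{th:A}. If $r\geq4$, then by~(i) uncountably many planes $\g{b}$ give a non-austere focal submanifold, and by~(iii) each congruence class arises from only finitely many of them.

\medskip
Each of the three steps in the original proof is replaced by a more elementary one.

Firstly, non-austerity is reduced in~\cite{DS} to finding a positive root $\lambda$ such that no sum $\lambda+\mu$, with $\mu\in\Delta^+$, lies on $\R\delta$. We keep this reduction. The root is found there by treating reducible and irreducible root systems separately, with subcases that involve root lengths, the Dynkin diagram and non-reduced roots. We simply take a positive root as far as possible from the line $\R\delta$; one reflection and Pythagoras' theorem show that it works (Lemma~\ref{lem:root}). To our knowledge this argument is new.

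Secondly, the tubes are handled in~\cite{DS} either by Jacobi field theory, or by combining results on hyperpolar actions~\cite{BDT} with the extension theorem of~\cite{DV}. We use neither. The focal set and the tubes are the preimages of a point and of round spheres under a homomorphism $AN\to\R^d$, and one application of the Leibniz rule gives all their shape operators (Lemma~\ref{lem:lift}). The ingredients of this step are known. Gudmundsson and Svensson~\cite[\S5 and \S11]{GS} used the Riemannian submersion $AN\to\g{a}$ to construct harmonic morphisms, and the resulting block form of the shape operator is a special case of~\cite[Theorem~2.1]{DV}.

Thirdly, the congruence statement is obtained in~\cite{DS} by describing certain centralizers as Lie triple systems and splitting them into flat and semisimple factors. We get it in a few lines from the maximization argument by which Hunt~\cite{Hunt} proved the conjugacy of maximal tori (Lemma~\ref{lem:conj}).

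\medskip
The same lemmas also give the remaining theorem of~\cite{DS}, which is not needed for Theorems~\ref{th:A} and~\ref{th:B}. We use the terminology of~\cite[\S2]{DV} for isoparametric submanifolds and singular Riemannian foliations. Let $\g{b}^\perp$ be the orthogonal complement of $\g{b}$ in $\g{a}$. The sections of the $S$-action are the $S$-translates of the flat $\Sigma=\Exp(\g{b}^\perp)\cdot o\cong\R^d$.

\begin{theo}\label{th:C}
Let $M$ and $S$ be as in Theorem~\ref{th:B}. Let $P$ be a connected submanifold and $\mathcal{F}$ a singular Riemannian foliation of $\Sigma$, both of positive codimension. Then $S\cdot P$ is a connected submanifold and $S\cdot\mathcal{F}=\{S\cdot L:L\in\mathcal{F}\}$ is a singular Riemannian foliation of $M$, with the same codimensions as $P$ and $\mathcal{F}$. Furthermore:
\begin{enumerate}[\rm(i)]
\item Each of the following passes from $P$ to $S\cdot P$: parallel mean curvature, minimality, flat normal bundle, being isoparametric. In no case is $S\cdot P$ totally geodesic.
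\item If $\mathcal{F}$ is polar (in Euclidean space, this is the same as isoparametric), then $S\cdot\mathcal{F}$ is hyperpolar and isoparametric.
\item $S\cdot P$ is homogeneous exactly when $P$ is an affine subspace, and $S\cdot\mathcal{F}$ is homogeneous exactly when $\mathcal{F}$ consists of the translates of an affine subspace.
\end{enumerate}
\end{theo}

\section{Proof of the main theorems}

We rely only on the following textbook facts; see~\cite[Chapters~II and~VI]{Knapp} and~\cite[Chapters~IV--VII]{Helgason}.

\begin{enumerate}[\rm(a)]
\item The map $x\mapsto x\cdot o$ identifies $M$ with the group $AN$, endowed with a left-invariant metric for which $\g{a}$ and the spaces $\g{g}_\lambda$, $\lambda\in\Delta^+$, are mutually orthogonal.
\item The simple roots form a basis of $\g{a}$, in which every positive root has non-negative coefficients. The reflection $\sigma_\alpha$ in a simple root $\alpha$ permutes the positive roots that are not multiples of $\alpha$, and preserves the multiplicities $\dim\g{g}_\lambda$.
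\item If $H\in\g{a}$ is regular, that is, orthogonal to no root, then its centralizer in $\g{p}$ is $\g{a}$. An isometry $k$ fixing $o$ induces an automorphism $\Ad(k)$ of $\g{g}$, which acts on $\g{p}\cong T_oM$ as $dk_o$. If $\Ad(k)\g{a}=\g{a}$, then $\Ad(k)|_{\g{a}}\in\Aut(\Delta)$.
\end{enumerate}

From now on $M=AN$, and we identify every tangent space with $\g{a}\oplus\g{n}$ by left translation. For $H\in\g{a}$, the operator $\ad(H)$ on $\g{a}\oplus\g{n}$ is self-adjoint by~(a), and all brackets lie in $\g{n}$, which is orthogonal to $H$. Koszul's formula therefore gives, for the left-invariant field $H$,
\begin{equation}\label{eq:nabla}
\nabla_XH=-[H,X],\qquad X\in\g{a}\oplus\g{n}.
\end{equation}

Put $V=\g{b}^\perp\cong\R^d$, so that $\g{a}\oplus\g{n}=V\oplus\g{s}$, and define
\[
\pi\colon M\to V,\qquad \pi(n\Exp H)=\text{the orthogonal projection of $H$ onto $V$},
\]
for $n\in N$ and $H\in\g{a}$. This is a homomorphism onto $(V,+)$ with kernel $S$. Hence its fibres are the $S$-orbits, and its differential at every point is the orthogonal projection $V\oplus\g{s}\to V$. In particular $\pi$ does not increase lengths. On the other hand, for $v\in V$ the curve $t\mapsto x\Exp(tv)$ has speed $|v|$ and projects to the line $\pi(x)+tv$. Thus
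\begin{equation}\label{eq:dist}
\dist\bigl(x,\pi^{-1}(P)\bigr)=\dist\bigl(\pi(x),P\bigr)\qquad\text{for all } x\in M,\ P\subset V .
\end{equation}

If $P$ is a submanifold of $V$, then $\tilde P=\pi^{-1}(P)$ is a submanifold of $M$, with tangent space $T_{\pi(x)}P\oplus\g{s}$ and normal space $\nu_{\pi(x)}P\subset V$ at $x$. We denote the shape operators of $P$ and $\tilde P$ by $\mathcal{S}$ and $\tilde{\mathcal{S}}$.

\begin{lemma}\label{lem:lift}
For every normal vector $\xi$ we have $\tilde{\mathcal{S}}_\xi=\mathcal{S}_\xi\oplus\ad(\xi)|_{\g{s}}$ and $\tr\tilde{\mathcal{S}}_\xi=\tr\mathcal{S}_\xi$. The normal connection of $\tilde P$ is the pullback of that of $P$.
\end{lemma}

\begin{proof}
Extend $\xi$ to a local normal field of $P$, viewed as a map into $V$. By~\eqref{eq:nabla} and the Leibniz rule, the normal field $\xi\circ\pi$ of $\tilde P$ satisfies
\[
\nabla_X(\xi\circ\pi)=d\xi(d\pi X)-[\xi,X].
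\]
The first term lies in $V$ and vanishes for $X\in\g{s}$. The second lies in $\g{s}$ and vanishes for $X\in V$. Taking tangential and normal parts gives the shape operator and the normal connection. Finally, $\ad(\xi)$ is zero on $\g{b}$ and is the scalar $\langle\lambda,\xi\rangle$ on $\g{g}_\lambda$, so its trace on $\g{s}$ is $2\langle\delta,\xi\rangle=0$.
\end{proof}

\subsection{The focal set is minimal but not austere}
We prove Theorem~\ref{th:B}~(i). Lemma~\ref{lem:lift} with $P=\{0\}$ shows that $S\cdot o=\pi^{-1}(0)$ is minimal, and that its principal curvatures for $\xi\in V$ are $0$ and the numbers $\langle\mu,\xi\rangle$, $\mu\in\Delta^+$.

\begin{lemma}\label{lem:root}
Let $r\geq3$, and let $\lambda$ be a positive root at maximal distance from the line $\R\delta$. Then $\lambda+\mu\notin\R\delta$ for every $\mu\in\Delta^+$.
\end{lemma}

\begin{proof}
If $\alpha$ is simple, then $\delta-\sigma_\alpha\delta$ is a positive multiple of $\alpha$ by~(b), so $\langle\alpha,\delta\rangle>0$. Hence $\langle\beta,\delta\rangle>0$ for all $\beta\in\Delta^+$.

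We claim that every positive root $\beta$ at maximal distance from $\R\delta$ is a multiple of a simple root. Since $\langle\beta,\beta\rangle>0$, there is a simple root $\alpha$ with $\langle\beta,\alpha\rangle>0$. If $\beta$ were not a multiple of $\alpha$, then $\sigma_\alpha\beta$ would be a positive root with
\[
|\sigma_\alpha\beta|=|\beta|\qquad\text{and}\qquad 0<\langle\sigma_\alpha\beta,\delta\rangle<\langle\beta,\delta\rangle .
\]
By Pythagoras' theorem it would be farther from $\R\delta$ than $\beta$. This proves the claim.

Now suppose that $\lambda+\mu\in\R\delta$. Then $\mu$ is as far from $\R\delta$ as $\lambda$, so the claim applies to both roots. As $\lambda+\mu\neq0$, it follows that $\delta$ is a combination of at most two simple roots. But all $r\geq3$ coefficients of $\delta$ in the basis of simple roots are positive.
\end{proof}

Fix $\lambda$ as in the lemma, and consider the condition
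\begin{equation}\label{eq:generic}
\lambda+\mu\notin\g{b}\qquad\text{for all }\mu\in\Delta^+.
\end{equation}
It asks $\g{b}$ to avoid finitely many vectors, none of which lies on $\R\delta$. So it holds for $\g{b}=\R\delta$, and on an open dense subset of each of the Grassmannians in the statement. Under~\eqref{eq:generic}, none of the finitely many linear forms $\langle\lambda+\mu,\cdot\rangle$ vanishes identically on $V$, so there is a vector $\xi\in V$ at which they are all non-zero. The case $\mu=\lambda$ gives $\langle\lambda,\xi\rangle\neq0$. Thus $-\langle\lambda,\xi\rangle$ differs from $0$ and from every $\langle\mu,\xi\rangle$. In other words, $\langle\lambda,\xi\rangle$ is a principal curvature for $\xi$ and its negative is not. Hence $S\cdot o$ is not austere.

\begin{remark}
For $\g{b}=\R\delta$ one can take $\xi=\lambda'$, where the prime denotes orthogonal projection onto $\delta^\perp$. Indeed, $|\mu'|\leq|\lambda'|$ and $\mu'\neq-\lambda'$ for all $\mu\in\Delta^+$, so $\langle\lambda+\mu,\lambda'\rangle=\langle\lambda'+\mu',\lambda'\rangle>0$. The same vector serves for every $\g{b}$ orthogonal to $\lambda'$. In the product of three hyperbolic planes of curvature $-1$, it gives the principal curvatures $\frac23,0,-\frac13,-\frac13$.
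\end{remark}

\subsection{The tubes are isoparametric and inhomogeneous}
We prove Theorem~\ref{th:B}~(ii). By~\eqref{eq:dist}, the tube of radius $t>0$ around $S\cdot o$ is the preimage under $\pi$ of the sphere of radius $t$ in $V$ centred at $0$, and these tubes are equidistant hypersurfaces which fill $M\setminus S\cdot o$. Let $\xi\in V$ be a unit vector. By Lemma~\ref{lem:lift}, at the points over $t\xi$ the shape operator of the tube for the outward normal $\xi$ is
\[
-\tfrac1t\,\mathrm{id}_{V\cap\xi^\perp}\oplus\ad(\xi)|_{\g{s}},
\]
and its trace is the constant $-(d-1)/t$. So the family is isoparametric, with focal submanifold $S\cdot o$.

Since the roots span $\g{a}$, some $\mu\in\Delta^+$ is not orthogonal to $V$. As $d\geq2$, the principal curvature $\langle\mu,\xi\rangle$ takes infinitely many values when $\xi$ runs over the unit sphere of $V$. Therefore no tube has constant principal curvatures, and so no tube is homogeneous.

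\subsection{Congruence}
An isometry between two of our families maps one focal submanifold onto the other, and so its differential maps $\g{b}_1^\perp$ onto $\g{b}_2^\perp$. Theorem~\ref{th:B}~(iii) thus follows by taking orthogonal complements in the next lemma.

\begin{lemma}\label{lem:conj}
Let $V_1,V_2$ be subspaces of $\g{a}$. If an isometry $k$ of $M$ satisfies $dk_x(V_1)=V_2$ at some point $x$, then $\varphi(V_1)=V_2$ for some $\varphi\in\Aut(\Delta)$.
\end{lemma}

\begin{proof}
Composing with left translations, we may assume that $x=k(x)=o$, so that $\Ad(k)V_1=V_2$. Let $Z\subset K$ be the compact subgroup fixing $V_2$ pointwise, $B$ the Killing form of $\g{g}$, and $H\in\g{a}$ a regular vector. After replacing $k$ by a suitable element of $Zk$, the function $z\mapsto B(\Ad(zk)H,H)$ on $Z$ attains its maximum at the identity.

Both $H$ and $H'=\Ad(k)H$ commute with $V_2$, so $X=[H',H]\in\g{k}$ belongs to the Lie algebra of $Z$. Differentiating along $\Exp(tX)$ gives
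\[
0=B([X,H'],H)=B(X,X).
\]
Since $B$ is negative definite on $\g{k}$, we get $X=0$, and hence $H'\in\g{a}$ by~(c). Then $\g{a}$ is contained in the centralizer of $H'$ in $\g{p}$, which is $\Ad(k)\g{a}$. Thus $\Ad(k)\g{a}=\g{a}$, and we take $\varphi=\Ad(k)|_{\g{a}}$.
\end{proof}

This completes the proof of Theorems~\ref{th:A} and~\ref{th:B}.

\subsection{Extension from the flat and proof of Theorem~\ref{th:C}}
Identify $\Sigma$ with $V$ through $\pi$. Then $S\cdot P=\tilde P$ is diffeomorphic to $S\times P$, so it is connected and has the same codimension as $P$. By~\eqref{eq:nabla}, for each subspace $W\subset V$ the coset $x\Exp(W)$ is a totally geodesic flat, which $\pi$ maps isometrically onto $\pi(x)+W$. In particular, the normal geodesics of $\tilde P$ are the curves $x\Exp(t\xi)$, and they lie over the normal lines of $P$. Hence a geodesic orthogonal to one leaf of $S\cdot\mathcal{F}$ is orthogonal to all leaves that it meets. The tangent spaces of these leaves are spanned by the left-invariant fields in $\g{s}$ and the fields $Y\circ\pi$, where $Y$ is a smooth vector field tangent to $\mathcal{F}$. So $S\cdot\mathcal{F}$ is a singular Riemannian foliation.

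(i) By Lemma~\ref{lem:lift}, the normal connection and the mean curvature vector of $\tilde P$ are pulled back from $P$, which settles the first three properties. Recall that a submanifold is isoparametric if its normal bundle is flat, its nearby local parallel submanifolds have parallel mean curvature, and each normal space is tangent to a totally geodesic submanifold. The description of normal geodesics shows that the local parallel submanifolds of $\tilde P$ are open parts of preimages of those of $P$, so they inherit parallel mean curvature. The flats $x\Exp(\nu_{\pi(x)}P)$ provide the last condition. Finally, $\tilde P$ is not totally geodesic because $\ad(\xi)|_{\g{n}}\neq0$ for $\xi\neq0$.

(ii) A section of $\mathcal{F}$ through $\pi(x)$ is an affine subspace $\pi(x)+W$, and then $x\Exp(W)$ is a flat section of $S\cdot\mathcal{F}$ through $x$. The regular leaves are isoparametric by~(i).

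(iii) Here we argue as in~\cite{DS}. For a subspace $W\subset V$, the preimages of the translates of $W$ are the orbits of the group $\pi^{-1}(W)$, so they are homogeneous. Conversely, let $\tilde P$ be homogeneous. By Lemma~\ref{lem:conj}, the normal spaces of $P$ lie in one orbit of the finite group $\Aut(\Delta)$, so by connectedness they all coincide. Thus $P$ is open in an affine subspace $E$. Being homogeneous, $\tilde P$ is complete, and it is open in the connected manifold $\pi^{-1}(E)$; hence $P=E$. If $S\cdot\mathcal{F}$ is homogeneous, then the leaves of $\mathcal{F}$ are therefore affine subspaces. They are equidistant by~\eqref{eq:dist}, and so they are translates of one another. \qed

\end{document}
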